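\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\cross}{cross}

\title{Maintaining the Area of a Union of Discs or Fat Objects\\ in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the area of a union of $n$ discs can be maintained to high precision much faster than its boundary changes. Suppose that the input has $w$-bit coefficients, where $w\ge\log n$, and that the area is wanted with additive error $2^{-w}$. We prove the following.
\begin{itemize}
\item[(i)] For discs of arbitrary radii, the area can be maintained under insertions and deletions in $n^{1/2+\eps}w^{O(1)}$ amortized expected time per update. The same bound holds for every family of regions bounded by $O(1)$ segments and circular arcs that has near-linear union complexity, such as fat triangles.
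\item[(ii)] For unit discs under insertions, the amortized time is $w^{O(1)}$, however many edges of the union change.
\item[(iii)] Maintaining the \emph{exact} area takes $\Omega(n)$ amortized time, even for unit discs under insertions, on a deterministic real RAM with roots and elementary functions. Lowering the exponent $1/2$ in (i), even for unit discs, would give a truly subcubic algorithm for online Boolean matrix-vector multiplication.
\end{itemize}
This answers a question of Agarwal, Cohen, Halperin, and Mulzer.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement.}
Let $U$ be the union of $n$ regions in the plane. How quickly can $\area U$ be updated when a region is inserted or deleted? Agarwal, Cohen, Halperin, and Mulzer~\cite{ACHM} studied this question for unit discs, in order to track the area explored by a group of moving agents. Their data structure inserts a disc in $O((k+1)\log^2n)$ time, where $k$ is the number of changes to $\partial U$. Since $k$ can be $\Theta(n)$ on average, this is no faster than recomputation in the worst case. They asked whether insertions and deletions can be handled in sublinear time, and noted that the question was open even for insertions alone.

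The answer depends on what it means to output the area. It is a sum of $\Theta(n)$ terms involving square roots and inverse trigonometric functions, and all of them may depend on the disc inserted last. We show that evaluating this sum exactly takes linear time, while any prescribed number of its bits can be obtained far more quickly.

We work in the following setting. An \emph{object} is a compact region in the box $[-2^w,2^w]^2$, bounded by $O(1)$ segments and circular arcs whose supporting lines and circles have equations with integer coefficients of absolute value at most $2^w$. We assume that $w\ge\log n$ and, as usual, that the objects are in general position. A family of objects has \emph{near-linear union complexity} if, for every $\delta>0$, the union of any $m$ members has $O(m^{1+\delta})$ edges. Discs, pseudo-discs~\cite{KLPS}, and locally fat objects~\cite{ABES} have this property. The last class includes fat triangles and arbitrarily oriented squares. Discs with real coordinates can be rounded and perturbed to fit this setting.

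The task is to report $\area U$ with additive error at most $2^{-w}$ after each update. Our algorithms run on a real RAM that can find roots of polynomials of constant degree. The notation $\Ot(\cdot)$ hides a factor $w^{O(1)}$, and $\eps>0$ is an arbitrarily small constant.

\paragraph{Related work.}
For axis-parallel rectangles, the area of the union can be updated in roughly $\sqrt n$ time, by the method of Overmars and Yap~\cite{OY}; see also~\cite{YFHS}. That method depends on the edges having only two directions. Chan~\cite{Chan20} maintains the volume of a three-dimensional convex hull in roughly $n^{11/12}$ time per update. He uses the fact that the relevant volumes are linear functions of the new point, so that they can be added up in advance. Areas bounded by circles have no such property.

Bhore, Bringmann, Chan, and Wang~\cite{BBCW} recently showed how to maintain a $(1\pm\alpha)$-approximation of the volume of a union of very general objects in $O(\alpha^{-2}\log^5(n/\alpha))$ amortized expected time. This bound is exponential in the number of correct bits, and it exceeds $n$ once $\alpha\le n^{-1/2}$. We know of no earlier sublinear bound with polynomial dependence on the number of bits, for unit discs, general discs, or fat triangles.

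Dallant and Iacono~\cite{DI} reduced online matrix-vector multiplication (OMv)~\cite{HKNS} to several dynamic measure problems, including covering a rectangle by discs. Lower bounds on the number of operations needed to evaluate radicals go back to Shamos and Yuval~\cite{SY}. Grigoriev, Singer, and Yao~\cite{GSY} proved such bounds for programs that may also use logarithms and exponentials.

\paragraph{Our results.} We obtain two data structures and two lower bounds.

\textbf{\textit{Insertions and deletions.}}
Our main result, Theorem~\ref{thm:main}, gives $\Ot(n^{1/2+\eps})$ update time for every family of objects with near-linear union complexity. We handle deletions by adapting Chan's hierarchy of pruned shallow cuttings~\cite{Chan10,Chan20}. Green's theorem then reduces the problem to summing a function over the crossings between a circular arc and the boundary of a fixed region. As in the fast multipole method~\cite{GR}, we replace this function by polynomials, which can be added in advance.

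The difficulty is that the function is singular at tangencies, and one circle can be nearly tangent to $\Omega(n)$ edges. The main new idea is to subdivide edges only when a near-tangency is encountered. We show that repeated subdivisions of an edge force certain offsets of the responsible circles to cross one another. As a result, $k$ circles cause only $\Ot(N+k^2)$ subdivisions of $N$ edges.

\textbf{\textit{Unit discs under insertions.}}
For the original problem of~\cite{ACHM}, Theorem~\ref{thm:unit} gives deterministic amortized time $\Ot(1)$. For inputs and outputs with polylogarithmically many bits, this lowers the bound from near-linear to polylogarithmic.

\textbf{\textit{Lower bounds.}}
Theorem~\ref{thm:exact} shows unconditionally that exact evaluation takes linear time. For the exact area, the worst-case bound of~\cite{ACHM} is therefore optimal up to logarithmic factors. Theorem~\ref{thm:omv} reduces OMv to the problem for unit discs with $w=O(\log n)$. We state it as a reduction and do not assume that OMv is hard, since several related hypotheses have recently been refuted~\cite{AVW}.

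\paragraph{Road map of the paper.}
Section~\ref{sec:range} develops a range-searching tool. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:unit} treats unit discs under insertions. The lower bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:concl} lists open problems.

\section{Range Searching along a Curve}\label{sec:range}

We need a form of range searching in which a query curve is processed once, after which any portion of it can be queried in polylogarithmic time.

A \emph{test} consists of a curve $g$ and one of the relations ``strictly below'' and ``on or below.'' The curve is a horizontal line or the upper or lower half of a circle, with or without its endpoints. A point passes the test if its $x$-coordinate lies in the projection of $g$ and it stands in the given relation to $g$. The indicator function of an open or closed disc is a difference of two tests.

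Fix a constant $d$. We are given $N$ \emph{items}, sorted by keys. Each item has a weight in a vector space and $d$ points $u_1,\dots,u_d\in\R^2$. For each $j$, the points $u_j$ of different items are distinct, and their $x$-coordinates are nondecreasing in key order. A \emph{table} for $d$ given tests is a data structure that takes an interval of keys and returns the total weight of those items in the interval whose $j$th point passes the $j$th test for all $j$. In this section, adding two weights counts as one operation.

\begin{theorem}\label{thm:table}
After $N\log^{O(1)}N$ expected preprocessing time, a table for any $d$ tests can be built in $O(N^{1/2+\eps})$ time. The table answers queries in $\log^{O(1)}N$ time.
\end{theorem}

\begin{proof}
It suffices to handle prefixes of the key order. We use induction on $d$, storing prefix sums when $d=0$.

Let $d\ge1$, and let $r$ be a large constant. By the polynomial partitioning theorem~\cite{GK,AMS}, we can find in $O(N)$ expected time a nonzero polynomial of degree $O(\sqrt r)$, with zero set $Z$, such that each component of $\R^2\setminus Z$ contains at most $N/r$ of the points $u_d$. We create a child for each component and recurse, stopping at constant size.

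We also compute a cylindrical decomposition of the plane adapted to $Z$. It has a constant number of cells, each contained in $Z$ or in one component. For the items of each cell, we build a structure for the other $d-1$ points. If a cell is a vertical segment, we build a balanced tree on its items in $y$-order, with such a structure at every node. The total expected time is $N\log^{O(1)}N$.

Let $g$ be the curve of the last test. Cut its projection into $O(1)$ intervals, some of them single points, over each of which $g$ stays in one cell. Consider such an interval $I$ and its cell $C$. The items with $x(u_d)\in I$ form an interval of keys. Every other cell over $I$ lies entirely above or entirely below $g$ there, so the last test is decided for its items.

If $C$ lies in a component, we use the table of the child for all items of that component, and the $(d-1)$-test tables of the remaining cells below $g$. If $C\subseteq Z$, we use the $(d-1)$-test tables of the cells below $g$ and treat $C$ separately. Either all its items over $I$ lie on $g$, or $C$ is a vertical segment and its items that pass the test are represented by $O(\log N)$ tree nodes.

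By B\'ezout's theorem, $g$ meets $O(\sqrt r)$ components. The time to build all these tables therefore satisfies
\[
Q_d(N)\le O(\sqrt r)\,Q_d(N/r)+O\bigl(Q_{d-1}(N)\log N\bigr)+\log^{O(1)}N .
\]
Using the induction hypothesis with $\eps/2$ and taking $r$ large gives $Q_d(N)=O(N^{1/2+\eps})$.

For each $I$, we store the total weight contributed by earlier intervals, and the prefix values of its subtables at the start of $I$. A prefix query then needs at most one query to a child and $O(\log N)$ queries to $(d-1)$-test tables. Its cost is polylogarithmic.
\end{proof}

Items can be inserted in polylogarithmic amortized expected time by the logarithmic method~\cite{BS}. To delete an item, we insert it into a second structure whose answers are subtracted. We keep superseded substructures in memory, so every table remains valid for the items present when it was built.

\section{Maintaining the Area under Insertions and Deletions}\label{sec:main}

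We call an error or a probability \emph{negligible} if it can be made at most $2^{-aw}$, for any prescribed constant $a$, by adjusting the constants in the algorithm. We often use the standard \emph{separation bound}: a nonzero number obtained from $O(w)$-bit rationals by $O(1)$ arithmetic operations and square roots has absolute value between $2^{-O(w)}$ and $2^{O(w)}$.

\subsection{Overview of the data structure}

A \emph{shape} is a subset of the box that is a Boolean combination of $O(1)$ discs and halfplanes. Objects are shapes, and so are the trapezoids (with possibly curved top and bottom) in a vertical decomposition of objects. The core of our data structure is the following lemma, proved in Sections~\ref{sec:green}--\ref{sec:proofs}. It makes no assumption on the union complexity of the shapes.

\begin{lemma}\label{lem:fixed}
Let $W$ be a fixed union of objects, given by its $N$ boundary edges. Let $F$ be the union of an initially empty set of shapes that undergoes $k$ online insertions and deletions, where $N,k\le2^{O(w)}$. We can report $\area(W\cup F)$ after every update, with negligible error and failure probability, in total expected time $\Ot((N+k^2)^{1+\eps})$.
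\end{lemma}

We reduce the general problem to a constant number of instances of this lemma. Fix a small $\delta>0$. Throughout this subsection we ignore sets of measure zero. The \emph{conflict list} of a trapezoid consists of the objects that meet its interior. We need a weak form of shallow cuttings~\cite{Mat}.

\begin{lemma}\label{lem:shallow}
Given $m\le n$ objects and $j\ge1$, we can compute in expected time $\Ot(m^{1+\delta})$ a set of trapezoids and their conflict lists such that, except with negligible probability, the following holds. The trapezoids cover all points of the box that lie in at most $j$ objects, each list has size $\Ot(j)$, and the total size of the lists is $\Ot(m^{1+\delta})$.
\end{lemma}

\begin{proof}
Sample each object with probability $1/(2j)$, and take the vertical decomposition of the part of the box that the sample does not cover. Randomized incremental construction~\cite{CS} computes it, with its conflict lists, in the stated time. Except with negligible probability, it has $\Ot(1+(m/j)^{1+\delta})$ trapezoids, and the standard sampling bound~\cite{CS} gives $O(\min\{m,jw\})$ for the size of each list. A face of the arrangement that lies in at most $j$ objects is left uncovered by the sample with probability at least $1/2$. There are $O(m^2)$ faces, so it suffices to combine $O(w)$ independent samples.
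\end{proof}

\paragraph{Layers.}
We rebuild everything after each \emph{phase} of $\lceil\sqrt n\,\rceil$ updates. Let $H_0$ be the set of objects at the start of a phase, let $m=|H_0|$ and $\ell=\lceil\log_2m\rceil$, and put $j_i=2^{\ell-i}$. Let $\T_0$ consist of the box alone, with list $H_0$.

For $i=1,\dots,\ell$, apply Lemma~\ref{lem:shallow} to $H_{i-1}$ and $j_i$ to obtain a set $\T_i$ of trapezoids. Let $H_i$ consist of the objects of $H_{i-1}$ that occur in at most $\beta$ lists of $\T_i$, and restrict these lists to $H_i$. For a suitable $\beta=\Ot(n^{2\delta})$, at most $m/(2n^\delta)$ objects are discarded over all $i$. The set $H_\ell$ is the first \emph{layer}. We repeat the construction on the discarded objects until none remain. This partitions the objects into $c\le1/\delta+1$ layers, each with its own hierarchy of trapezoids.

\paragraph{Updates.}
An object inserted during the phase is called \emph{special}. In each hierarchy, a trapezoid of $\T_i$ is \emph{killed} as soon as at least $j_i/2$ objects of its list have been deleted. The undeleted objects of its list then become special. A special object remains so until it is deleted. The layers themselves do not change during the phase.

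Let $U_s$ be the union of layer $s$, including its deleted objects. Let $X_s$ be the union of the killed trapezoids in its hierarchy, and let $X_0$ be the union of the special objects.

\begin{lemma}\label{lem:identity}
At all times, $U=X_0\cup\bigcup_{s=1}^c(U_s\setminus X_s)$.
\end{lemma}

\begin{proof}
Suppose that $z$ lies in an undeleted object of layer $s$. If $z\in X_s$, this object is in the list of a killed trapezoid and is therefore special. Since newly inserted objects are also special, $U$ is contained in the right-hand side.

Conversely, let $z\in U_s\setminus X_s$. In the hierarchy of layer $s$, take the largest $i$ such that some trapezoid $\tau\in\T_i$ contains $z$. Fewer than $j_i/2$ objects in the list of $\tau$ have been deleted. If $i=\ell$, then none has been deleted, and the list includes an object of the layer that contains $z$. If $i<\ell$, then $\T_{i+1}$ does not cover $z$. Hence $z$ lies in more than $j_i/2$ objects of $H_i$, all of them in the list of $\tau$. In both cases $z\in U$.
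\end{proof}

\paragraph{Computing the area.}
Write $\overline Y$ for the indicator function of the complement of a set $Y$. By Lemma~\ref{lem:identity},
\[
\overline U=\overline{X_0}\,\prod_{s=1}^c\bigl(1-\overline{X_s}+\overline{X_s}\;\overline{U_s}\bigr).
\]
Put $W_I=\bigcup_{s\in I}U_s$ and $F_K=X_0\cup\bigcup_{s\in K}X_s$. The signs in the expansion of the product add up to $1$, so
\[
\area U=\sum_{I\subseteq K\subseteq\{1,\dots,c\}}(-1)^{|K\setminus I|}\area(W_I\cup F_K).
\]
We maintain each of these $3^c$ terms by Lemma~\ref{lem:fixed}. Every $W_I$ is a union of objects. It has $N=O(n^{1+\delta})$ edges and is computed at the start of the phase in $\Ot(n^{1+\delta})$ expected time.

A deleted object occurs in $\Ot(\beta)$ lists. Killing a trapezoid of $\T_i$ creates $\Ot(j_i)$ shapes and requires at least $j_i/2$ deletions from its list. Thus each $F_K$ undergoes $k=\Ot(n^{1/2+2\delta})$ updates in a phase. Lemma~\ref{lem:fixed}, with $\delta$ in place of $\eps$, bounds the time for the phase, and hence its space, by $\Ot(n^{1+O(\delta)})$. Choosing $\delta$ small proves our main theorem.

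\begin{theorem}\label{thm:main}
For any family of objects with near-linear union complexity, the area of the union of $n$ objects can be maintained with additive error $2^{-w}$ under insertions and deletions in $n^{1/2+\eps}w^{O(1)}$ amortized expected time per update, using $n^{1+\eps}w^{O(1)}$ expected space. Each answer is correct with probability at least $1-2^{-w}$.
\end{theorem}

\subsection{From areas to crossings}\label{sec:green}

We now begin the proof of Lemma~\ref{lem:fixed}. Call an arc \emph{flat} if it is the graph of a function whose slope lies in $[-2,2]$. Split the edges of $W$ into $O(N)$ edges, each of which is flat either as it stands or after rotating the plane by $90^\circ$. Their endpoints are the \emph{vertices}. Orient each edge so that $W$ is on its left.

When a shape is inserted, we replace its discs and halfplanes by discs whose centers and radii are $O(w)$-bit rationals, using very large discs for halfplanes. We intersect the result with one more such disc, which contains the box. This changes the shape by a set of negligible area. From now on, \emph{the circles} are the $O(k)$ boundaries of these discs. They are oriented counterclockwise and cut into \emph{quarters} at their four axis-extreme points.

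We choose the last $\Theta(w)$ bits of each center coordinate and radius at random. Each possible degeneracy lies in the zero set of a nonzero polynomial of constant degree in these three parameters. So, except with negligible probability, the circles are in general position with respect to each other and to $W$. In particular, no circle passes through a vertex, or equals or is tangent to the supporting curve of an edge. Also, $\partial W$ contains no extreme point of a circle and no intersection point of two circles.

Let $\omega=\frac12(x\,dy-y\,dx)$. This form is invariant under rotations about the origin, and its integral around a region is the area of that region. On a circle with center $(c_x,c_y)$ and radius $\rho$, it has the primitive
\begin{equation}\label{eq:primitive}
\Gamma(x,y)=\tfrac12(\rho^2\varphi+c_xy-c_yx),
\end{equation}
where $\varphi$ is the polar angle about the center. Fix a branch of $\varphi$ on each quarter, and fix a primitive $E_e$ of $\omega$ on each edge $e$.

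Let $g$ be an arc from $z$ to $z'$ within a quarter of a circle $\gamma$. If an edge $e$ crosses $g$ at $v$, put $\epsilon_v=1$ if $e$ leaves the disc of $\gamma$ there, and $\epsilon_v=-1$ otherwise. For a vertex $u$, let $m(u)$ be the sum of $E_e(u)$ over the edges ending at $u$, minus the sum over the edges starting at $u$. Define
\begin{align*}
\cross(g)&=\sum_{e}\sum_{v\in e\cap g}\epsilon_v\bigl(E_e(v)-\Gamma(v)\bigr),\\
\mu(g)&=\cross(g)+\Gamma(z')\mathbf 1_W(z')-\Gamma(z)\mathbf 1_W(z)\pm\sum_{u\text{ below }g}m(u).
\end{align*}
The sign is $+$ on an upper half-circle and $-$ on a lower one. In the last sum, the projection of $g$ is taken to be closed on the left and open on the right.

Cut the quarters of all circles seen so far at their mutual intersections into \emph{elementary arcs}. For such an arc $g$, let $\nu(g)=1$ if $F$ lies only on its inner side, $\nu(g)=-1$ if $F$ lies only on its outer side, and $\nu(g)=0$ otherwise. We claim that
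\begin{equation}\label{eq:green}
\area(W\cap F)=\sum_g\nu(g)\mu(g).
\end{equation}
By Green's theorem, the left-hand side is $\int_{\partial W\cap F}\omega+\int_{\partial F\cap W}\omega$. An edge $e$ from $u$ to $u'$ contributes
\[
E_e(u')\mathbf 1_F(u')-E_e(u)\mathbf 1_F(u)+\sum_g\nu(g)\sum_{v\in e\cap g}\epsilon_vE_e(v)
\]
to the first integral, and $\mathbf 1_F(u)$ is the sum of $\pm\nu(g)$ over the arcs above $u$. An arc $g$ enters $W$ at $v$ exactly when $\epsilon_v=1$. It therefore contributes $\nu(g)$ times $\Gamma(z')\mathbf 1_W(z')-\Gamma(z)\mathbf 1_W(z)-\sum_v\epsilon_v\Gamma(v)$ to the second integral. Adding these contributions gives~\eqref{eq:green}.

\begin{lemma}\label{lem:cross}
The circles can be processed online in total expected time $\Ot((N+k^2)^{1+\eps})$ so that, for any arc $g$ within a quarter of a circle processed so far, $\cross(g)$ can be computed with negligible error in $\Ot(1)$ time.
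\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}, assuming Lemma~\ref{lem:cross}]
The other terms of $\mu(g)$ can also be found in $\Ot(1)$ time. We use point location in $W$, and for each half-circle a table on the vertices (Theorem~\ref{thm:table} with $d=1$). Give each elementary arc the weight $\int_g\omega-\mu(g)$. By~\eqref{eq:green}, $\area(W\cup F)-\area W$ is the sum of these weights, each multiplied by $\nu(g)$.

Each elementary arc has an inner and an outer counter, which record the number of current shapes on that side. Then $\nu(g)=[\text{outer counter}=0]-[\text{inner counter}=0]$. For each circle and side, we keep the arcs in a balanced tree that supports additions to an interval of counters. Each node stores the minimum counter in its subtree and the total weight of the arcs that attain it. The roots then give the required sum.

A shape covers $O(1)$ intervals on each side of each circle, and a new circle creates $O(k)$ elementary arcs. So an update takes $\Ot(k)$ time, apart from processing its new circles. Circles are never removed.
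\end{proof}

\subsection{Crossing data structure}\label{sec:crossing}

We prove Lemma~\ref{lem:cross} for the flat edges. The others are handled in the same way in the rotated plane.

A \emph{piece} is the portion of a flat edge over a closed interval $J$ of the $x$-axis. Write $h=|J|$. If the edge is a segment, parametrize it by $s=x$ and put $d=1$. If it lies on a circle with center $(a,b)$ and radius $r$, use
\[
z=\Bigl(a+\frac{2rs}{d},\ b\pm\frac{r(1-s^2)}{d}\Bigr),\qquad d=1+s^2,\quad |s|\le\tfrac23 .
\]
Let $t$ be the increasing affine function of $s$ for which the piece is $0\le t\le1$. Along the whole edge we have $1\le d\le2$, and both $dx/dt$ and $\|z'(t)\|$ are $\Theta(h)$.

For a circle $\gamma$ with center $(c_x,c_y)$ and radius $\rho$, let $P(x,y)=(x-c_x)^2+(y-c_y)^2-\rho^2$, and put
\[
q(t)=d(t)\,P(z(t)).
\]
This is a polynomial of degree at most two in $t$, and its coefficients are polynomials in $c_x,c_y,\rho$. Its roots in $[0,1]$ are the crossings of the piece with $\gamma$. Let $\Delta$ be its discriminant as a quadratic, which is nonzero by general position, and let $M=\max_{[0,1]}|q|$.

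The \emph{test points} $u_1,u_2,u_3$ of the piece lie over the left end, the midpoint, and the right end of $J$. Their parameters $t_1,t_2,t_3$ are $\Omega(1)$ apart. By interpolation, $M=\Theta(\max_j|P(u_j)|)$, and the coefficients of $q$ are $O(M)$.

\paragraph{Approximation by polynomials.}
A \emph{profile} consists of an index $j$, two powers of two $M_0,\Delta_0$ between $2^{-O(w)}$ and $2^{O(w)}$, a sign $\sigma$, and a choice of the upper or lower half-circle with one of $O(1)$ branches of $\varphi$. There are $\Ot(1)$ profiles. Fix a sufficiently large constant $K$. A crossing $v=z(t)$ \emph{fits} the profile if
\begin{itemize}
\item $|q(t_j)|$ and $M$ are within a factor $K$ of $M_0$, and $\Delta$ is within a factor $K$ of $\Delta_0$; and
\item $q'(t)$ has sign $\sigma$, and $v$ lies on the chosen half of $\gamma$.
\end{itemize}

\begin{lemma}\label{lem:poly}
Given a piece of an edge $e$ and a profile, we can compute in $\Ot(1)$ time two polynomials of degree $\Ot(1)$ in $c_x,c_y,\rho,1/\rho$ with the following property. If these four numbers are bounded by $2^{O(w)}$ and $\gamma$ has a crossing $v$ that fits the profile, then the polynomials give $E_e(v)$ and $\Gamma(v)$ with negligible error.
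\end{lemma}

\begin{proof}
At the root $t$ we have $q'(t)=\sigma\sqrt\Delta$. Since $q$ has degree at most two, $q(t_j)=\frac12(t_j-t)(q'(t_j)+q'(t))$. Hence
\[
t=t_j-\frac{2q(t_j)D}{D^2},\qquad\text{where }D=q'(t_j)+\sigma\sqrt{\Delta}.
\]
As $|t_j-t|\le1$, we have $2|q(t_j)|\le|D|=O(M)$. So $\Delta/\Delta_0$ and $D^2/M_0^2$ lie in a fixed compact subinterval of $(0,\infty)$.

From $t$ we obtain $s$ and $v=(x,y)$, using one reciprocal of $d\in[1,2]$. On a segment, $E_e$ is affine in $t$. On a circular edge it has the form~\eqref{eq:primitive}, with angle $\pm2\arctan s$ plus a constant. On the chosen half of $\gamma$, the angle is a constant plus
\[
\pm2\arctan\frac{(x-c_x)/\rho}{1+|y-c_y|/\rho},
\]
and the sign of $y-c_y$ is known.

Thus $E_e(v)$ and $\Gamma(v)$ are given by formulas of constant size. Besides additions and multiplications, these use only square roots and reciprocals on fixed compact subintervals of $(0,\infty)$, and arctangents on $[-1,1]$. On slightly larger intervals, each of these functions has a polynomial approximation of degree $O(w)$ with negligible error. For the first two, truncate the Taylor series at the midpoint. For the third, integrate the resulting approximation of $1/(1+x^2)$.

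Substitute these polynomials into the formulas. All intermediate values and Lipschitz constants are $2^{O(w)}$, so the final error is negligible. The result has degree $w^{O(1)}$ in four variables, and hence $w^{O(1)}$ coefficients.
\end{proof}

\paragraph{Labels.}
Fix constants $0<\eta\ll\kappa\ll1$. The \emph{label} of a piece with respect to $\gamma$ is obtained by rounding each $P(u_j)$ toward zero to a signed power of $1+\eta$; a zero value is kept. All our intervals $J$ will have $O(w)$-bit endpoints, so the separation bound leaves $\Ot(1)$ possible labels.

Let $q_*$ be the quadratic obtained by interpolation from the rounded values, multiplied by $d(t_j)$. Define $M_*$ and $\Delta_*$ from $q_*$ as above. The label is \emph{clear} for the piece if
\[
|\Delta_*|\ge\kappa M_*^2\qquad\text{or}\qquad\min_{[0,1]}|q_*|\ge\kappa M_* .
\]
Otherwise it is \emph{unclear}. To avoid double counting, we assign to a piece only its crossings with $t\in[0,1)$.

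\begin{lemma}\label{lem:label}
\begin{itemize}
\item[(i)] A piece and a clear label determine the number of crossings. For each crossing they determine a fitting profile, apart from the choice of half-circle and branch.
\item[(ii)] If the label is unclear, then $q(t)=A((t-t_0)^2+\theta)$ with $|A|=\Theta(M)$, $|t_0|\le2$, and $|\theta|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
The quadratics with a given label form a convex set, and their coefficients differ from those of $q_*$ by $O(\eta M_*)$. If the label is clear, either none of them has a root in $[0,1]$, or all have positive discriminant within a factor $2$ of $\Delta_*$. In the latter case all roots are simple, and the signs ($-$, $0$, or $+$) of $q(0)$ and $q(1)$ are fixed. By continuity, so are the number of roots in $[0,1)$ and the signs of $q'$ at them. The label also supplies $j$ and $M_0$. This proves (i).

As $\kappa,\eta\to0$, every limit of polynomials $q/M$ with unclear labels has maximum absolute value $1$ on $[0,1]$, discriminant zero, and a root in $[0,1]$. It thus equals $A(t-t_0)^2$ with $t_0\in[0,1]$ and $1\le|A|\le4$. Part (ii) follows by compactness.
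\end{proof}

In case (ii), the two complex roots of $q$ are at distance at most $2$. In the parameter $s$, their distance is then at most $2^{O(w)}h$, while the separation bound makes it at least $2^{-O(w)}$. We can therefore fix $L=O(w)$ such that no piece with $h\le2^{-L}$ ever has an unclear label. We also take $L$ so large that no circle comes within distance $10\cdot2^{-L}$ of a vertex.

\paragraph{Stacks.}
For each edge, take the maximal dyadic intervals of length at least $2^{-L}$ that lie in the interior of its projection. The $O(w)$ pieces over them are its \emph{original pieces}. The rest of the edge is too close to a vertex to meet any circle. The original pieces over one dyadic interval $J$ are pairwise disjoint. Sorted from bottom to top, as in a segment tree, they form the \emph{stack} of $J$.

\begin{lemma}\label{lem:stack}
After $\Ot(N)$ preprocessing time, the contribution of any one stack to $\cross(g)$ can be computed with negligible error in $\Ot(1)$ time.
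\end{lemma}

The proof is in Section~\ref{sec:proofs}. A circle may meet far too many stacks to visit them all, so we treat most of them together by range searching.

\paragraph{Current pieces.}
We maintain a set of \emph{current pieces}, initially the original ones. To \emph{bisect} a piece is to replace it by the pieces over the two halves of its interval. The \emph{home} of a current piece is the interval of the original piece that contains it. The stacks never change.

Group the current pieces by the length of their home and the length of their own interval. There are $O(w^2)$ groups. Sort each group by interval, breaking ties by the index of the edge. The $x$-coordinate of each test point is then nondecreasing, and pieces with the same home are consecutive.

We store each group in the structure of Theorem~\ref{thm:table}, with the four points $u_1,u_2,u_3,u_1$. The weight of a piece is a vector with $\Ot(1)$ entries. For each label, it has an entry that is $1$ if the label is unclear and $0$ otherwise. For each label, half-circle, and branch, it also holds a polynomial. If the label is clear, this polynomial approximates the sum of $\epsilon_v(E_e(v)-\Gamma(v))$ over the crossings of the piece, provided that they lie on that half-circle. It exists by Lemmas~\ref{lem:poly} and~\ref{lem:label}(i), since $\epsilon_v$ is determined by $\sigma$ and the orientation of $e$. If the label is unclear, the polynomial is zero.

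\paragraph{Processing a circle.}
A new circle $\gamma$ is handled in four steps.
\begin{enumerate}
\item For every group, label, and side of the line $y=c_y$, build a table for the pieces that have this label and whose point $u_1$ is on this side. A label confines each test point to an annulus, a disc, or a circle. So this table is a signed combination of $O(1)$ tables from Theorem~\ref{thm:table}.
\item Using the counts of unclear labels and binary search on the keys, find every home that has a current piece with an unclear label. \emph{Mark} these homes, and select one such piece in each. Also mark every home $J$ within distance $3|J|$ of $c_x-\rho$ or $c_x+\rho$. There are $O(w)$ homes of this second kind.
\item For each quarter of $\gamma$ and each marked home in the interior of its projection, compute the contribution of the stack by Lemma~\ref{lem:stack}. Subtract the value that the tables give for this home and quarter. Store prefix sums of these corrections, separately for each quarter and each length of home.
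\item Bisect the selected pieces.
\end{enumerate}
The value that the tables give for a quarter and a range of homes is defined as follows. Use the side of $y=c_y$ that contains the quarter. For each label and group, query the table of that label and read the polynomial for that label and for the half-circle and branch of the quarter. Add these polynomials and evaluate the sum at $\gamma$.

\paragraph{Answering a query.}
Let $g$ be an arc within a quarter of $\gamma$. We use the tables and corrections made when $\gamma$ was processed, and treat each length of home separately. The $O(1)$ homes that contain an end of the projection of $g$ are handled by Lemma~\ref{lem:stack}. For the homes between them, we add the value given by the tables and the stored corrections. This takes $\Ot(1)$ time.

The marked homes contribute correctly by construction. In an unmarked home $J$, all labels are clear. Moreover, the points of $\gamma$ over $J$ are at distance at least $3|J|$ from the line $y=c_y$, whereas a piece has height at most $2|J|$. Hence all crossings of a piece lie on the same side of this line as its point $u_1$. The tables therefore count exactly the crossings with $g$, each with negligible error.

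It remains to bound the number of bisections. This is the key step.

\begin{lemma}\label{lem:bisect}
Processing $O(k)$ circles causes $\Ot(N+k^2)$ bisections in total.
\end{lemma}

Given this lemma, only $\Ot(N+k^2)$ pieces are ever created. Step~1 costs $\Ot((N+k^2)^{1/2+\eps})$ per circle, and the other steps cost $\Ot(1)$ amortized expected time per marked home. Lemma~\ref{lem:cross} follows.

\subsection{Proofs of Lemmas~\ref{lem:stack} and~\ref{lem:bisect}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:stack}]
For each stack and profile, we store the prefix sums of the polynomials of Lemma~\ref{lem:poly}, signed by the orientations of the edges. Given $g\subset\gamma$, it suffices to cut the stack $p_1,\dots,p_m$ of $J$ into $\Ot(1)$ ranges with the following property. Within a range, corresponding crossings fit one profile, and either all or none of them lie on $g$. At most four pieces have an endpoint on $\gamma$. We evaluate these directly and cut the stack at them.

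Consider the part of one half of $\gamma$ that lies over $J$, traversed counterclockwise. By binary search, cut the stack according to whether a piece is above or below the start of this arc, above or below its end, and met by it or not. Do the same for the other half. In each of the resulting $O(1)$ ranges, all pieces cross each half equally often. Indeed, a piece that is met is crossed once if it separates the start from the end, and twice otherwise.

Call a crossing \emph{upward} if $\gamma$ passes there from below the piece to above it, and \emph{downward} otherwise. Every piece spans $J$. So the first crossings of the pieces above the start are upward and occur in increasing order of index. The first crossings of the pieces below the start are downward and occur in decreasing order. The same reasoning, backward from the end, applies to last crossings.

Within a range, therefore, the polar angle of an upward crossing increases with the index, and that of a downward crossing decreases. In particular, the $x$-coordinate of each crossing is monotone. A piece with two crossings enters the disc at one and leaves it at the other, so one is upward and the other downward. The difference of their angles is thus monotone, and the distance between them is unimodal. Finally, $P(u_j)$ is unimodal, because $u_j$ moves up a vertical line as the index grows.

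By the separation bound, $O(w)$ further cuts, found by binary search, make all of the following constant in each range:
\begin{itemize}
\item the label, and whether each crossing lies on $g$;
\item the horizontal distance from each crossing to each end of $J$, up to a factor $2$;
\item the distance between the two crossings, if there are two, up to a factor $2$.
\end{itemize}
The label fixes $j$ and $M_0$, and the direction of a crossing fixes $\sigma$. It remains to control $\Delta$. If $q$ has a single root $t$ in $[0,1]$, the quotient $q(\tau)/(\tau-t)$ is affine in $\tau$ and has constant sign on $[0,1]$. Interpolating it at $\tau=t$ gives
\[
\sqrt\Delta=\frac{1-t}{t}\,|q(0)|+\frac{t}{1-t}\,|q(1)|.
\]
If $q$ has two roots $t<t'$ in $[0,1]$, then
\[
\sqrt\Delta=\frac{t'-t}{t\,t'}\,|q(0)|.
\]
Since $dx/dt$ and $\|z'(t)\|$ are $\Theta(|J|)$, every factor in these formulas varies by at most a constant factor within a range. The same then holds for $\Delta$, so one profile fits throughout.
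\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bisect}]
Suppose that $\gamma$ bisects a piece over an interval $J$ of length $h$. Let $p$ be the original piece that contains it, and let $J_0$ be its home. The formula of Lemma~\ref{lem:label}(ii) holds along all of $p$. Choose a constant $C$ such that the points with $|t-t_0|\le3$ lie over the \emph{window} of $J$, defined as the set of points within distance $Ch$ of $J$.

Let $\lambda$ be the signed power of two with $1<\lambda/A\le2$. We call $\{P=\lambda\}$ an \emph{offset circle} of $\gamma$. Since $|A|$ lies between $2^{-O(w)}$ and $2^{O(w)}$, each $\gamma$ has $O(w)$ possible offset circles.

Let $C'$ be a constant much larger than $C$. We first set aside two kinds of bisections.
\begin{itemize}
\item[(a)] The interval $J$ is within distance $C'h$ of an end of $J_0$. There are $O(1)$ of these for each $p$ and $h$, and so $\Ot(N)$ in total.
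\item[(b)] The leftmost or rightmost point of an offset circle of $\gamma$ lies over $J_0$. Since $\gamma$ bisects at most one piece per home, there are $O(w^2)$ of these for each $\gamma$.
\end{itemize}

Consider any other bisection. The quadratic $(q(t)-\lambda d(t))/A$ is negative at $t_0$, because $\theta\le1<\lambda d/A$. It is positive on $p$ wherever $|t-t_0|\ge3$, because there $q/A\ge8$ and $\lambda d/A\le4$. Thus $p$ crosses the offset circle exactly twice, both times over the window.

As (b) does not apply, the offset circle spans $J_0$. As (a) does not apply, its points over the window are at distance at least $(C'-C)h$ from its horizontal diameter. The part of $p$ over the window has height at most $2(2C+1)h$, so both crossings lie on the same half $g$ of the offset circle. Regard $g$ and $p$ as functions on $J_0$. Then $g-p$ has one sign everywhere outside the window, and the opposite sign somewhere inside it. Call the former sign the \emph{type} of the bisection.

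Fix $p$, $h$, and the type. The corresponding bisections have distinct intervals $J$, so each window meets only $O(1)$ of the others. Pair the left half of these bisections with the right half, in order. In this way all but $O(1)$ of them are arranged in pairs with disjoint windows. The unpaired bisections number $\Ot(N)$ in total.

Take a pair, made by circles $\gamma$ and $\tilde\gamma$, with half-circles $g$ and $\tilde g$. We have $\gamma\ne\tilde\gamma$, since the two bisections have the same home. Say that the type is positive. Then $g<p<\tilde g$ somewhere in the first window, and $\tilde g<p<g$ somewhere in the second. Hence $g$ and $\tilde g$ lie on different circles and cross over $J_0$.

Charge the pair to $\{\gamma,\tilde\gamma\}$ and $J_0$. These data determine the two bisections, so they are charged at most once. For fixed $\gamma$ and $\tilde\gamma$, the offset circles have $O(w^2)$ crossing points, and each of these lies over $O(w)$ homes. There are thus $O(k^2w^3)$ pairs.
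\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Maintaining the Area of Unit Discs under Insertions}\label{sec:unit}

Under insertions, the gap between two opposite parts of the boundary can only shrink. For unit discs, this allows us to maintain labels explicitly, without range searching. Following~\cite{ACHM}, we use a grid and classify the discs in each cell by direction.

\paragraph{Reduction to two envelopes.}
Take a grid of side $1/100$. The area of $U$ is the sum of $\int_{\partial U\cap C}\omega$ over the cells $C$, and a new disc meets $O(1)$ cells. A cell that is contained in a disc contributes zero from then on. Fix any other cell $C$, with center $o$ and $x$-projection $X$, and consider the discs that meet it.

Call a disc a \emph{bottom}, \emph{right}, \emph{top}, or \emph{left} disc according as the direction from $o$ to its center lies in $[225^\circ,315^\circ)$, $[-45^\circ,30^\circ)$, $[30^\circ,150^\circ]$, or $(150^\circ,225^\circ)$. We maintain the integral over the part of $\partial U\cap C$ that lies on bottom discs. Three rotated copies of the structure account for the rest.

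Over $X$, let $G$ be the upper envelope of the upper arcs of the bottom discs, and let $T$ be the lower envelope of the lower arcs of the top discs. We initialize them with dummy discs centered at $o\pm(0,1.01)$, which miss $C$. All these arcs are flat and stay within distance $0.03$ of $o$. We must integrate over the points $(x,G(x))\in C$ that satisfy $G(x)<T(x)$ and lie in no left or right disc.

\begin{lemma}\label{lem:side}
A left disc covers a prefix of the graph of $G$, and a right disc covers a suffix.
\end{lemma}

\begin{proof}
Suppose that the graph meets the boundary of a left disc with center $c'$ at a point $z$, which lies on the bottom circle with center $c$. Seen from $o$, the point $c$ is counterclockwise from $c'$ by less than $165^\circ$. Moving the viewpoint to $z$ changes each direction by less than $2^\circ$. As $z$ is at distance $1$ from both centers, its distance from the line $cc'$ exceeds $\cos85^\circ>0.03$. So $z$ and $o$ are on the same side of this line, and $c$ is also counterclockwise from $c'$ as seen from $z$. This means that the graph, traversed to the right, leaves the left disc at $z$. It therefore never enters it. The argument for a right disc is symmetric.
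\end{proof}

The left and right discs thus restrict $x$ to an interval $X'$. We find its ends with negligible error by $O(w)$ steps of binary search. Each step is a nearest-neighbor query among the left or right centers, for which we use Chan's deterministic structure with polylogarithmic query time and amortized update time~\cite{Chan20}.

\paragraph{Base intervals.}
The \emph{breakpoints} of $T$ are the $x$-coordinates of its vertices. Those of $G$ are the $x$-coordinates of its vertices and of the points where it enters or leaves $C$. The breakpoints cut each envelope into \emph{edges}. Two upper (or two lower) unit half-circles cross at most once, so a new arc appears on its envelope in at most one interval. An insertion therefore creates $O(1)$ breakpoints, and the envelopes can be updated in polylogarithmic amortized time~\cite{ACHM}.

Subdivide $X$ dyadically, down to length about $2^{-L}$, for a sufficiently large $L=O(w)$. A \emph{base interval} is a maximal dyadic interval that contains no breakpoint. If $X$ has no breakpoint, we evaluate the integral directly. Otherwise the parent of each base interval contains a breakpoint, and we choose an envelope with a breakpoint there as the \emph{anchor} of the interval. The other envelope is \emph{moving}.

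When a breakpoint appears or disappears, we discard and recreate the $O(w)$ base intervals whose parents contain it. So $\Ot(n)$ base intervals are created during $n$ insertions. While a base interval exists, the arc of its anchor over it does not change, because a new arc there would create or destroy a breakpoint in the parent. The moving envelope may change, but it is always a single arc over the interval. The gap $f=T-G$ never increases, and on a base interval it satisfies
\[
2\le f''\le23 .
\]

\paragraph{Labels.}
Cut the real line at $0$ and at the numbers $\pm2^i$ with $i\ge-2L$, into ranges that are open on the left and closed on the right. In this section, the \emph{label} of an interval $J=[a,b]$ of length $h$ is the pair of ranges that contain $f(a)$ and $f(b)$. The interval is \emph{clear} if its label guarantees that $m:=\max\{|f(a)|,|f(b)|\}\ge100h^2$. Otherwise $m=O(h^2)$.

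We keep each base interval partitioned into clear intervals, by bisecting any interval that is or becomes unclear. Unclear intervals of the minimum length are dropped.

\begin{lemma}\label{lem:fewunclear}
During the lifetime of a base interval, only $O(1)$ of its subintervals of each length become unclear.
\end{lemma}

\begin{proof}
Let $[a,b]$ be the first such interval of length $h$. From then on, $f(a)\le O(h^2)$. When an interval $J$ of the same length is unclear, we have $|f|=O(h^2)$ and $|f'|=O(h)$ on $J$. Since $f''\ge2$, it follows that $f(a)\ge D^2-O(hD+h^2)$, where $D$ is the distance from $a$ to $J$. Hence $D=O(h)$.
\end{proof}

Thus $\Ot(n)$ intervals are created in all. The dropped intervals, together with the parts of $X$ outside the base intervals, have negligible total length.

Each label changes $O(w)$ times, because $f$ never increases. To detect the changes, we store a \emph{trigger point} over each endpoint $a$. It lies at the height that the moving envelope must reach for $f(a)$ to leave its current range. A new disc of the moving envelope causes this change exactly when it contains the trigger point. We keep the trigger points of each envelope in a dynamic nearest-neighbor structure and extract those in the new disc one by one. The total time is $\Ot(n)$.

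\paragraph{Computing the integral.}
Let $J=[a,b]$ be clear. If $f(a),f(b)\le0$, then $f\le0$ on $J$ by convexity. If both are positive, then $f>0$ on $J$, because $m\ge100h^2$ and $f$ is at most $12(x-a)(b-x)$ below its chord. In the remaining case, the chord has slope between $m/h$ and $2m/h$ in absolute value, and $f'$ differs from this slope by at most $23h$. So $f$ has a single root, and $|f'|=\Theta(m/h)$.

In this last case, view the arc of the anchor as a piece and the circle of the moving envelope as $\gamma$. Then $q$ equals $f$ times a factor of constant sign and of absolute value $\Theta(1)$. Hence $M$, $\max\{|q(0)|,|q(1)|\}$, and $\sqrt\Delta$ are all $\Theta(m)$, and the label determines a fitting profile.

The integral of $\omega$ along $G$ over $\{x\in J:f(x)>0\}$ is therefore zero or a difference of two values of a primitive, taken over the ends of $J$ or at the crossing. Lemma~\ref{lem:poly} approximates the value at the crossing by a polynomial in the center of $\gamma$. A value over an end $a$ is a constant if $G$ is the anchor. Otherwise it is $\Gamma$ at the point $(a,c_y+\sqrt{1-(a-c_x)^2})$. Here the radicand lies in $[1/5,1]$, so the same substitutions give a polynomial. Each clear interval thus has one polynomial for its contribution, valid as long as its label is unchanged.

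For each envelope, we keep the intervals anchored to it in a balanced tree that stores sums of their polynomials. We omit the intervals anchored to $G$ over which $G$ is outside $C$. To obtain the \emph{value} of an edge, add the polynomials of the intervals in its projection that are anchored to the other envelope, and evaluate the sum at the center of its disc. Edges of $G$ outside $C$ have value zero. A value can be computed in $\Ot(1)$ time, and we keep the values in balanced trees with sums.

A value must be recomputed only if its edge is new or has been shortened, or if an interval in its projection is created, discarded, or relabeled. This happens $\Ot(n)$ times in total. Finally, the integral over $X'$ is read from the trees in $\Ot(1)$ time, with the $O(1)$ edges and intervals that contain an end of $X'$ treated separately. We have proved the following.

\begin{theorem}\label{thm:unit}
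The area of the union of $n$ unit discs can be maintained with additive error $2^{-w}$ under insertions, deterministically, in $w^{O(1)}$ amortized time per insertion and $n\,w^{O(1)}$ space.
\end{theorem}

\section{Lower Bounds for Unit Discs}\label{sec:lower}

Both constructions use a \emph{probe} $R(y)$, the unit disc centered at $(0,y)$. Write $u(\theta)=(\cos\theta,\sin\theta)$. Let $\Lambda(d)$ be the area of the lens formed by two unit discs whose centers are at distance $d$. For $0<d<2$ we have $\Lambda'(d)=-\sqrt{4-d^2}$. So for small $s>0$, we have $\Lambda(2-s)=\Theta(s^{3/2})$ and $\Lambda''(2-s)=O(s^{-1/2})$.

\subsection{The exact area}

Here the real RAM may use arithmetic, comparisons, roots of polynomials of bounded degree, exponentials, logarithms, and trigonometric functions and their inverses, all at unit cost. The field-theoretic argument follows the approach of~\cite{SY,GSY}.

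\begin{theorem}\label{thm:exact}
Every deterministic algorithm in this model that maintains the exact area of a union of unit discs takes $\Omega(n^2)$ time on some sequence of $O(n)$ insertions.
\end{theorem}

\begin{proof}
Insert the discs with centers $(a_i,b_i)=(2-n^{-3})\,u(\pi/4+i/(2n))$, for $1\le i\le n$, and then $R(0)$. We go on to insert $n$ probes with increasing $y<n^{-3}$. It suffices to show that, after a probe $R(y')$, some choice of $y\in(y',n^{-3})$ costs $\Omega(n)$ steps.

For large $n$, the lenses between $R(y)$ and the first $n$ discs are pairwise disjoint, and each contains the corresponding lenses of all earlier probes. Put $D_i=a_i^2+(y-b_i)^2$. Up to an additive constant, the new area is $A(y)=-\Lambda(y-y')-\sum_i\Lambda(\sqrt{D_i})$. Therefore
\[
A'(y)=\sqrt{g_0}+\sum_{i=1}^n\frac{y-b_i}{D_i}\sqrt{g_i},\qquad g_0=4-(y-y')^2,\quad g_i=D_i(4-D_i).
\]
Each $g_i$ with $i\ge1$ has a simple nonreal root that none of the others has, and $g_0$ is not a square. So $g_0,\dots,g_n$ are independent modulo squares in $K_0=\mathbb C(y)$. Their square roots generate an extension with Galois group $(\mathbb Z/2)^{n+1}$. No nontrivial automorphism fixes $A'$, so $K_0(A')$ contains every $\sqrt{g_i}$.

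Suppose that the insertion takes at most $t$ steps for every $y$. By shrinking the interval of $y$ at each step, we may assume that all comparisons have fixed outcomes and all computed values are analytic in $y$. Express the trigonometric functions and their inverses by complex exponentials, logarithms, and square roots. We obtain a tower of fields $K_0\subseteq\dots\subseteq K_s$ with $s=O(t)$ and $A\in K_s$. Each $K_{j+1}$ is $K_j(\theta)$, where $\theta$ has bounded degree over $K_j$ or is the exponential or logarithm of an element of $K_j$. These fields are closed under differentiation, so $K_s$ contains every $\sqrt{g_i}$.

Let $r_j$ be the dimension over $\mathbb F_2$ of the group of square classes of $K_0$ that become squares in $K_j$. Then $r_0=0$ and $r_s\ge n+1$. The field $K_{j+1}$ contains a multiquadratic extension of $K_j$ of degree $2^{r_{j+1}-r_j}$. Hence $r_{j+1}-r_j$ is zero if $\theta$ is transcendental over $K_j$, and $O(1)$ if $\theta$ has bounded degree.

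If $\theta$ is a logarithm and is algebraic over $K_j$, all its conjugates have the same derivative. It then differs from their mean by a constant, so $\theta\in K_j$. If $\theta$ is an exponential and is algebraic of degree $\ell$, all its conjugates have the same logarithmic derivative. Then $\theta^\ell$ is a constant multiple of their product and lies in $K_j$. The extension is thus cyclic, and $r_{j+1}-r_j\le1$. In all cases the increase is $O(1)$, so $t=\Omega(n)$.
\end{proof}

\subsection{Logarithmically many bits}

In OMv, we are given a Boolean $m\times m$ matrix $M$ and then $m$ Boolean vectors. Each product $Mv$ must be output before the next vector arrives. Our reduction uses the block-and-probe scheme of Dallant and Iacono~\cite{DI}.

\begin{theorem}\label{thm:omv}
Let $0<\eps<1/2$. Suppose that the area of a union of $n$ unit discs can be maintained with error $2^{-w}$ under insertions and deletions in $n^{1/2-\eps}w^{O(1)}$ amortized time. Then OMv can be solved in the same model in $m^{3-2\eps}\log^{O(1)}m$ time. The same conclusion follows from such a worst-case bound for insertions alone.
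\end{theorem}

\begin{proof}
Let $m$ be large. Put $\beta=1/(10m^2)$, $\theta_{ij}=\pi/4+(3mi+j)\beta$, and $y_j=jm^{-7}$. For each entry $M_{ji}=1$, insert the unit disc $D_{ij}$ centered at $(0,y_j)+2u(\theta_{ij})$. It is tangent to $R(y_j)$. The \emph{blocker} $B_i$ is the unit disc centered at $2\cos(m\beta)\,u(\psi_i)$, where $\psi_i=\pi/4+(3mi+m/2)\beta$. It covers the arc of $\partial R(0)$ within angle $m\beta$ of $\psi_i$.

Let $0\le y\le2m^{-6}$. The lens $R(y)\cap D_{ij}$ lies within distance $O(m^{-3})$ of $u(\theta_{ij})$. The points $u(\theta_{ij})$ are $\Omega(m^{-2})$ apart, and $u(\theta_{ij})$ lies at depth $\Omega(m^{-2})$ in $B_i$. So these lenses are pairwise disjoint, and $B_i$ contains all those with first index $i$. The lens $R(y)\cap B_i$ lies within angle $m\beta+O(m^{-5})$ of $\psi_i$. It is therefore disjoint from all lenses with a different index $i$.

Given $v$, insert $B_i$ for every $i$ with $v_i=0$. Let $A(y)$ be the area after $R(y)$ is also inserted. Then $A(y)$ is a constant minus the areas of the lenses that $R(y)$ forms with the inserted blockers and with the discs $D_{ij}$ for which $v_i=1$. For $\zeta=m^{-12}$, consider
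\[
2A(y_j)-A(y_j-\zeta)-A(y_j+\zeta).
\]
Each disc $D_{ij}$ with $v_i=1$ contributes $\Theta(\zeta^{3/2})=\Theta(m^{-18})$ to this quantity. The discs $D_{ij'}$ with $j'>j$ contribute nothing. Those with $j'<j$ overlap the probe by $\Omega(m^{-7})$, so together they contribute $O(m^2\cdot m^{7/2}\zeta^2)=O(m^{-18.5})$. The blockers overlap it by $\Omega(m^{-2})$ and contribute $O(m^2\zeta^2)$.

Three probes therefore determine $(Mv)_j$. This remains true after rounding and perturbing the centers, and with error $2^{-w}$ in the areas, for a suitable $w=O(\log m)$. We delete each probe after use, and the blockers after each vector. In total there are $O(m^2)$ updates on $O(m^2)$ discs. Deletions can be made in the reverse order of insertions, so a structure with worst-case insertion time can carry them out by undoing its changes to memory.
\end{proof}

\section{Conclusion}\label{sec:concl}

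The exact area of a union of discs requires linear update time, but its first $w$ bits do not. They can be maintained in roughly $\sqrt n\,w^{O(1)}$ time, which matches the exponent known for axis-parallel rectangles, and in $w^{O(1)}$ time for unit discs under insertions. Some questions remain.
\begin{itemize}
\item[(i)] Does Theorem~\ref{thm:main} hold for regions bounded by general algebraic arcs, such as fat ellipses? Lemma~\ref{lem:stack} uses the fact that crossings are the roots of a quadratic.
\item[(ii)] Can the factor $n^\eps$ be removed and the bound made worst-case? We have also made no attempt to minimize the exponent of $w$.
\item[(iii)] For discs of arbitrary radii, are insertions alone easier than insertions and deletions, as Theorem~\ref{thm:unit} suggests for unit discs?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{ACHM} P.~K. Agarwal, R.~Cohen, D.~Halperin, and W.~Mulzer. Maintaining the union of unit discs under insertions with near-optimal overhead. In \emph{Proc.\ 35th SoCG}, 2019. Full version: arXiv:1903.10943.
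\bibitem{AMS} P.~K. Agarwal, J.~Matou\v{s}ek, and M.~Sharir. On range searching with semialgebraic sets.~II. \emph{SIAM J. Comput.}, 42, 2013.
\bibitem{AVW} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{ABES} B.~Aronov, M.~de Berg, E.~Ezra, and M.~Sharir. Improved bounds for the union of locally fat objects in the plane. \emph{SIAM J. Comput.}, 43, 2014.
\bibitem{BS} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1, 1980.
\bibitem{BBCW} S.~Bhore, K.~Bringmann, T.~M. Chan, and Y.~Wang. Dynamic and streaming algorithms for union volume estimation. arXiv:2602.16306, 2026.
\bibitem{Chan10} T.~M. Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. \emph{J. ACM}, 57, 2010.
\bibitem{Chan20} T.~M. Chan. Dynamic geometric data structures via shallow cuttings. \emph{Discrete Comput. Geom.}, 64, 2020.
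\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4, 1989.
\bibitem{DI} J.~Dallant and J.~Iacono. Conditional lower bounds for dynamic geometric measure problems. In \emph{Proc.\ 30th ESA}, 2022. arXiv:2112.10095.
\bibitem{GR} L.~Greengard and V.~Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.}, 73, 1987.
\bibitem{GSY} D.~Grigoriev, M.~Singer, and A.~Yao. On computing algebraic functions using logarithms and exponentials. \emph{SIAM J. Comput.}, 24, 1995.
\bibitem{GK} L.~Guth and N.~H. Katz. On the Erd\H{o}s distinct distances problem in the plane. \emph{Ann. of Math.}, 181, 2015.
\bibitem{HKNS} M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In \emph{Proc.\ 47th STOC}, 2015.
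\bibitem{KLPS} K.~Kedem, R.~Livne, J.~Pach, and M.~Sharir. On the union of Jordan regions and collision-free translational motion amidst polygonal obstacles. \emph{Discrete Comput. Geom.}, 1, 1986.
\bibitem{Mat} J.~Matou\v{s}ek. Reporting points in halfspaces. \emph{Comput. Geom.}, 2, 1992.
\bibitem{OY} M.~H. Overmars and C.-K. Yap. New upper bounds in Klee's measure problem. \emph{SIAM J. Comput.}, 20, 1991.
\bibitem{SY} M.~I. Shamos and G.~Yuval. Lower bounds from complex function theory. In \emph{Proc.\ 17th FOCS}, 1976.
\bibitem{YFHS} H.~Y{\i}ld{\i}z, L.~Foschini, J.~Hershberger, and S.~Suri. The union of probabilistic boxes: Maintaining the volume. In \emph{Proc.\ 19th ESA}, 2011.
\end{thebibliography}

\end{document}
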